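\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ggm}{G/\Gamma}

\title[Bounded orbits: an elementary proof]{Bounded orbits on quotients of
products of $\SL_2(\RR)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of An, Ghosh, Guan and Ly: if $\Gamma$ is a
lattice in $G=\SL_2(\RR)^m$, then the points of $\ggm$ with bounded orbit under
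a given one-parameter $\Ad$-semisimple subgroup form a hyperplane absolute
winning set. The proof treats all lattices at once, without arithmeticity,
reduction theory or non-divergence estimates. It rests on the fact that elements
of a discrete subgroup of $G$ which are close to the identity commute.
\end{abstract}

\maketitle

\section{Introduction}

A one-parameter subgroup $F=\{g_t:t\in\RR\}$ of a Lie group is called
\emph{$\Ad$-semisimple} if every $\Ad(g_t)$ can be diagonalized over $\CC$. A
subset of a homogeneous space is \emph{bounded} if its closure is compact. The
purpose of this paper is to give an elementary proof of the following theorem of
An, Ghosh, Guan and Ly \cite[Theorem 1.1]{AGGL}.

\begin{theorem}\label{main thm}
Let $m\ge1$, let $\Gamma$ be any lattice in $G=\SL_2(\RR)^m$, and let $F$ be a
one-parameter $\Ad$-semisimple subgroup of $G$. Then
\[
E(F):=\{\Lambda\in\ggm: F\Lambda\text{ is bounded}\}
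\]
is hyperplane absolute winning (HAW).
\end{theorem}

HAW sets have full Hausdorff dimension in every nonempty open set, and they are
stable under countable intersections. Winning properties of bounded orbits
originate in the work of Schmidt \cite{Sc} on badly approximable numbers and of
Dani \cite{Da} on groups of real rank one. The hyperplane absolute game was
introduced in \cite{BFKRW}, following McMullen \cite{McM}. An, Guan and
Kleinbock \cite[Conjecture 7.1]{AGK} conjectured that the conclusion of Theorem
\ref{main thm} holds for diagonalizable flows on all finite volume homogeneous
spaces. Cases of the theorem were obtained by Kleinbock and Weiss \cite{KW} and
by Kleinbock and Ly \cite{KL}, and, for Schmidt's original game, by Einsiedler,
Ghosh and Lytle \cite{EGL}.

We know of two earlier proofs of the full statement. The one in \cite{AGGL}
splits $\Gamma$ into irreducible lattices, quotes \cite{KW} for the rank one
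factors, and uses Margulis' arithmeticity theorem to reduce the others to Hilbert
modular groups. Mahler's criterion then leads to a weighted approximation problem
over a number field, which is solved with the hyperplane potential game of
\cite{FSU}. Sawant \cite{Sa} adapted this method to products of $\SL_2(\CC)$. The
second proof is contained in Wu's recent solution \cite{Wu} of the whole
conjecture. It also passes to arithmetic lattices, with a separate argument in
rank one. It then combines a specially constructed rational representation with
the method of Beresnevich, Nesharim and Yang \cite{BNY}, which uses quantitative
non-divergence for fractal measures and the Cantor potential game.

Our proof works directly with the elements of $\Gamma$. An orbit can be unbounded
only if it conjugates nontrivial elements of $\Gamma$ arbitrarily close to the
identity. We sort these elements by the time at which this happens and by the
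size of their lower left entries. The main observation (Lemma \ref{key}) is that
the elements which threaten a given ball of the game at a given time, and whose
size matches that ball, can all be brought close to the identity by a
\emph{single} conjugation. Hence they commute, so they share their fixed points,
and Alice only has to stay away from those points. The only results we quote
without proof are the formal properties of HAW sets in Lemma \ref{haw}.

In \S\ref{S:games} we recall the game and describe a strategy for avoiding many
hyperplanes. In \S\ref{S:special} we reduce the case of a diagonal semigroup to
Proposition \ref{main lemma}, which is proved in \S\ref{S:proof}. Theorem
\ref{main thm} is deduced in \S\ref{S:main}. Three remarks are in order.
\begin{enumerate}
\item Several ingredients are known, and we include their short proofs. Lemma
\ref{potential} is a special case of the potential argument of Fishman, Simmons
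and Urba\'nski \cite[Theorem C.8]{FSU}. Lemma \ref{compact} is the usual
compactness criterion \cite[Theorem 1.12]{Rag}. Lemma \ref{zass} is a form of the
Zassenhaus lemma \cite{Za}, \cite[Theorem 8.16]{Rag}, whose use in controlling
the thin part of $\ggm$ goes back to Kazhdan and Margulis \cite{KaM}. The
reductions in \S\ref{S:special} and \S\ref{S:main} are standard; compare
\cite{AGK,AGGL}.
\item Sorting obstacles by two indices and trapping each class near a few
hyperplanes is the scheme of \cite{BPV,An,NS} and of \cite{AGGL}. Our Lemma
\ref{key} replaces the norm estimate \cite[Lemma 4.4]{AGGL}. Its proof uses a
diagonal element lying off the flow; auxiliary diagonal actions also appear, in a
different way, in \cite{BNY,Wu}. What is new here is Lemma \ref{key} and its use
to bypass the structure theory of lattices.
\item Proposition \ref{main lemma} holds for every discrete subgroup of $G$, of
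finite covolume or not. On the other hand, the argument relies on special
features of $2\times2$ matrices, and it does not reprove the general theorem of
\cite{Wu}.
\end{enumerate}

\section{Preliminaries on Schmidt games}\label{S:games}

\subsection{Hyperplane absolute game}\label{SS:game}
Fix $\beta\in(0,\frac13)$ and a target set $S\subset\RR^m$. Bob opens with a
closed Euclidean ball $B_0$; we write $\rho(B)$ for the radius of a ball $B$ and
put $\rho_i=\rho(B_i)$. Once $B_i$ is chosen, Alice removes the open
$\delta$-neighborhood of an affine hyperplane, for some $\delta\le\beta\rho_i$.
Bob answers with a closed ball $B_{i+1}\subset B_i$ which misses this
neighborhood and has $\rho_{i+1}\ge\beta\rho_i$. Alice wins if $\bigcap_iB_i$
meets $S$. The set $S$ is \emph{HAW} if she has a winning strategy for every
$\beta$.

It is enough for Alice to have, for each $B_0$, a strategy which wins all plays
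with $\rho_i\to0$. Indeed, Bob can always take $\rho_{i+1}=\beta\rho_i$, so such
strategies force $S$ to be dense. If $\rho_i\not\to0$, then $\bigcap_iB_i$ is a
ball of positive radius, and therefore meets $S$.

The game on an open set $W\subset\RR^m$ is the same, except that $B_0$ must lie
in $W$. A subset of a $C^1$ manifold is HAW if it is HAW in every chart of an
atlas. Supersets of HAW sets are clearly HAW. We also use the following facts,
for which see \cite{BFKRW}, \cite[\S3]{KW} and \cite[Lemma 2.2]{AGK}.

\begin{lemma}\label{haw}
Let $M$ and $M'$ be $C^1$ manifolds.
\begin{enumerate}
\item The HAW property of a subset of $M$ does not depend on the atlas, and it is
preserved by $C^1$ diffeomorphisms.
\item The intersection of two HAW subsets of $M$ is HAW.
\item If $S$ is HAW in $M$, then $M'\times S$ is HAW in $M'\times M$.
\end{enumerate}
\end{lemma}

\subsection{A potential strategy}
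A \emph{slab} of \emph{width} $w>0$ is a set $L=\{x\in\RR^m:|x_j-\xi|\le w\}$,
where $1\le j\le m$ and $\xi\in\RR$. We write $w=w(L)$.

\begin{lemma}\label{potential}
Given $m$ and $\beta$, there are $s,\theta>0$ with the following property.
Suppose that to each closed ball $B\subset B_0$ is attached a countable family
$\sL(B)$ of slabs with
\begin{equation}\label{budget}
\sum_{L\in\sL(B)}w(L)^s\le\theta\rho(B)^s.
\end{equation}
Then Alice can play so that, if $\rho_i\to0$, the point of $\bigcap_iB_i$ lies in
no slab of $\bigcup_i\sL(B_i)$.
\end{lemma}

\begin{proof}
For a ball $B$ with center $z$ and radius $\rho$, consider the
$\beta\rho$-neighborhoods of the hyperplanes $x_j=z_j+k\beta\rho/2$, where
$1\le j\le m$ and $k$ is an integer with $|k|\le3/\beta$. These are legal moves,
and their number $N$ depends only on $m$ and $\beta$. Every slab of width at most
$\beta\rho/2$ which meets $B$ is contained in one of them. Choose $s>0$ with
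$\beta^s>1-1/N$, and put $\theta=2^{-s}(\beta^s-1+1/N)$.

Let $W_i$ be the sum of $w(L)^s$ over those slabs of $\sL(B_0),\dots,\sL(B_i)$
which meet $B_i$. We show that Alice can maintain
\begin{equation}\label{invariant}
W_i\le(\beta\rho_i/2)^s.
\end{equation}
For $i=0$ this follows from \eqref{budget}. If it holds for $i$, then each slab
counted in $W_i$ has width at most $\beta\rho_i/2$. So one of the $N$ moves
contains slabs contributing at least $W_i/N$, and Alice makes that move. These
slabs miss $B_{i+1}$, and $\beta\rho_i\le\rho_{i+1}$, whence
\[
W_{i+1}\le(1-1/N)(\rho_{i+1}/2)^s+\theta\rho_{i+1}^s=(\beta\rho_{i+1}/2)^s.
\]
Finally, a slab of $\sL(B_k)$ which meets $\bigcap_iB_i$ is counted in $W_i$ for
all $i\ge k$. By \eqref{invariant}, this is impossible if $\rho_i\to0$.
\end{proof}

\section{A special case}\label{S:special}

From now on $G=\SL_2(\RR)^m$. We write $g=(g_j)_{1\le j\le m}$ for its elements
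and $I$ for the identity. For a tuple $A$ of $2\times2$ matrices, $\|A\|$ is the
largest absolute value of an entry, and
$U(\varepsilon):=\{g\in G:\|g-I\|\le\varepsilon\}$. For $x\in\RR^m$ and
$y\in(0,\infty)^m$ put
\[
u(x)=\begin{pmatrix}1&-x_j\\0&1\end{pmatrix}_{1\le j\le m},\qquad
D(y)=\begin{pmatrix}y_j^{-1/2}&0\\0&y_j^{1/2}\end{pmatrix}_{1\le j\le m}.
\]
Fix $\rr\in[0,\infty)^m$, and set
\[
y_j(t)=e^{-2r_jt},\qquad
g_\rr(t)=D(y(t))=\big(\diag(e^{r_jt},e^{-r_jt})\big)_{j},\qquad
F_\rr^+=\{g_\rr(t):t\ge0\}.
\]
The notation $E(\cdot)$ is used for semigroups as well as for groups.

\begin{proposition}\label{main prop}
For every lattice $\Gamma\subset G$, the set $E(F_\rr^+)\subset\ggm$ is HAW.
\end{proposition}

The following notion takes the place of bad approximability.

\begin{definition}
An element $\gamma\in G$ is \emph{$\varepsilon$-small at $(x,y)$} if
\[
D(y)u(x)\,\gamma\,u(x)^{-1}D(y)^{-1}\in U(\varepsilon).
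\]
For a discrete subgroup $\Gamma\subset G$, let $\Bad(\Gamma,\rr)$ consist of the
$x\in\RR^m$ for which there is an $\varepsilon>0$ such that no
$\gamma\in\Gamma\setminus\{I\}$ is $\varepsilon$-small at $(x,y(n))$ for any
integer $n\ge0$.
\end{definition}

\begin{lemma}\label{compact}
If $\Gamma$ is a lattice and $x\in\Bad(\Gamma,\rr)$, then $F_\rr^+u(x)\Gamma$ is
bounded.
\end{lemma}

\begin{proof}
Put $h_n=g_\rr(n)u(x)$ and choose $\varepsilon>0$ with
$h_n\Gamma h_n^{-1}\cap U(\varepsilon)=\{I\}$ for all $n\ge0$. Let $V$ be a
compact neighborhood of $I$ with $V^{-1}V\subset U(\varepsilon)$. The maps
$v\mapsto vh_n\Gamma$ are injective on $V$, so the sets $Vh_n\Gamma$ all have the
same positive volume. A maximal disjoint family of them is therefore finite, say
indexed by $n\in J$. Then every $h_n\Gamma$ lies in the compact set
$C=\bigcup_{k\in J}V^{-1}Vh_k\Gamma$, and the trajectory lies in
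$g_\rr([0,1])C$.
\end{proof}

\begin{proposition}\label{main lemma}
For every discrete subgroup $\Gamma\subset G$, the set $\Bad(\Gamma,\rr)$ is HAW
in $\RR^m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{main prop} assuming Proposition
\ref{main lemma}]
Let $P\subset G$ be the lower triangular subgroup. For each $h\in G$, the map
$(p,x)\mapsto pu(x)h\Gamma$ is a diffeomorphism from a neighborhood
$\Omega_P\times\Omega$ of $(I,0)$ in $P\times\RR^m$ onto a neighborhood of
$h\Gamma$. These maps give an atlas of $\ggm$. If
$x\in\Bad(h\Gamma h^{-1},\rr)$, then Lemma \ref{compact} for the lattice
$h\Gamma h^{-1}$ shows that $F_\rr^+u(x)h\Gamma$ is bounded. So is
$F_\rr^+pu(x)h\Gamma$ for every $p\in P$, because $g_\rr(t)pg_\rr(-t)$ stays
bounded for $t\ge0$. In this chart, therefore, $E(F_\rr^+)$ contains
\[
\Omega_P\times\big(\Omega\cap\Bad(h\Gamma h^{-1},\rr)\big),
\]
which is HAW by Proposition \ref{main lemma} and Lemma \ref{haw}(3).
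\end{proof}

\section{Proof of Proposition \ref{main lemma}}\label{S:proof}

Let $\Gamma\subset G$ be discrete. For $\gamma\in G$ write
\[
\gamma_j=\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix},\qquad
f_j(X)=c_jX^2+(d_j-a_j)X-b_j,\qquad H(\gamma)=\max_j|c_j|.
\]
The roots of $f_j$ are the fixed points in $\CC$ of the M\"obius map $\gamma_j$.
The $j$-th component of $D(y)u(x)\gamma u(x)^{-1}D(y)^{-1}$ is
\[
\begin{pmatrix}a_j-c_jx_j&-f_j(x_j)/y_j\\c_jy_j&d_j+c_jx_j\end{pmatrix}.
\]
Thus $\gamma$ is $\varepsilon$-small at $(x,y)$ if and only if, for all $j$,
\begin{equation}\label{small}
|a_j-c_jx_j-1|\le\varepsilon,\quad |d_j+c_jx_j-1|\le\varepsilon,\quad
|f_j(x_j)|\le\varepsilon y_j,\quad |c_j|y_j\le\varepsilon.
\end{equation}
Recall that the matrices commuting with a nonscalar $2\times2$ matrix $A$ form
the commutative algebra $\RR I+\RR A$.

\begin{lemma}\label{zass}
If $g,h\in U(2^{-7})$ generate a discrete group, then they commute.
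\end{lemma}

\begin{proof}
Let $k,l\in U(2^{-7})$ and $[k,l]=klk^{-1}l^{-1}$. We have
\[
[k,l]-I=\big((k-I)(l-I)-(l-I)(k-I)\big)k^{-1}l^{-1}.
\]
Since $\|AB\|\le2\|A\|\|B\|$ and $\|k^{-1}\|,\|l^{-1}\|\le2$, it follows that
\[
\|[k,l]-I\|\le64\|k-I\|\|l-I\|\le\tfrac12\|k-I\|.
\]
Suppose that $g_jh_j\ne h_jg_j$. If $k\in U(2^{-7})$ and $k_j\ne I$, then $k_j$
is nonscalar, so it cannot commute with both $g_j$ and $h_j$. Hence one of
$[k,g]$, $[k,h]$ again has a nontrivial $j$-th component, and it is at most half
as far from $I$ as $k$ is. Starting from $k=g$ and repeating, we obtain
nontrivial elements of $\langle g,h\rangle$ tending to $I$, a contradiction.
\end{proof}

The next lemma is the heart of the proof. It assumes no relation between $y$ and
the radius of the ball.

\begin{lemma}\label{key}
Let $0<\kappa\le2^{-9}$, let $y\in(0,\infty)^m$, and let $B$ be a closed ball of
radius $\rho$. The elements $\gamma\in\Gamma$ which satisfy
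$H(\gamma)\rho\le\kappa$ and are $\kappa$-small at some point of $B\times\{y\}$
commute with one another.
\end{lemma}

\begin{proof}
Let $z$ be the center of $B$, and put $\tilde y_j=\max\{y_j,\rho\}$. By Lemma
\ref{zass}, it suffices to show that each such $\gamma$ is $4\kappa$-small at the
point $(z,\tilde y)$, which does not depend on $\gamma$.

Suppose that $\gamma$ is $\kappa$-small at $(x,y)$, where $x\in B$. We check
\eqref{small} at $(z,\tilde y)$. First, $|c_j|\tilde y_j\le\kappa$, because both
$|c_j|y_j$ and $|c_j|\rho$ are at most $\kappa$. Next, replacing $x_j$ by $z_j$
changes the diagonal entries by at most $|c_j|\rho\le\kappa$. Finally, the
derivative $f_j'(x_j)=(d_j+c_jx_j-1)-(a_j-c_jx_j-1)$ has absolute value at most
$2\kappa$, so
\[
|f_j(z_j)|\le|f_j(x_j)|+|f_j'(x_j)|\rho+|c_j|\rho^2
\le\kappa y_j+2\kappa\rho+\kappa\rho\le4\kappa\tilde y_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main lemma}]
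Fix $\beta$ and Bob's first ball $B_0$, and take $s,\theta$ from Lemma
\ref{potential}. As $\Gamma$ is discrete and $B_0$ is compact, there is an
$\eta>0$ such that no $\gamma\in\Gamma\setminus\{I\}$ is $\eta$-small at a point
of $B_0\times\{(1,\dots,1)\}$. Put $\kappa=\min\{2^{-9},\eta\rho_0\}$, and choose
$0<\varepsilon\le\min\{\kappa,\eta\}$ with
\begin{equation}\label{epsilon}
\Big(\frac{\varepsilon}{\beta\kappa}\Big)^s
\sum_{j:\,r_j>0}\frac{2}{1-e^{-r_js}}\le\theta.
\end{equation}

\smallskip
\noindent\textbf{The slabs.}
Let $B\subset B_0$ be a closed ball of radius $\rho$, and put
$\lambda=\varepsilon\rho/(\beta\kappa)$. For each integer $n\ge0$ and each $j$
with $r_j>0$, let $\Gamma(B,n,j)$ be the set of $\gamma\in\Gamma$ which are
$\varepsilon$-small at some point of $B\times\{y(n)\}$ and satisfy
\[
\beta\kappa<|c_j|\rho\le H(\gamma)\rho\le\kappa.
\]
Suppose that this set is nonempty. Its elements commute by Lemma \ref{key}, and
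their $j$-th components are nonscalar. So these components span, together with
$I$, a single two-dimensional space. Since $f_j$ depends linearly on $\gamma_j$
and vanishes for scalar matrices, the quadratics $f_j$ are proportional. They
therefore have the same roots $\xi_1,\xi_2\in\CC$, counted with multiplicity.

If $\gamma\in\Gamma(B,n,j)$ is $\varepsilon$-small at $(x,y(n))$, then
\eqref{small} and the inequality $\varepsilon/|c_j|<\lambda$ give
\begin{equation}\label{trap}
y_j(n)<\lambda,\qquad
|x_j-\xi_1|\,|x_j-\xi_2|=\frac{|f_j(x_j)|}{|c_j|}\le\lambda y_j(n).
\end{equation}
Hence $x$ lies in one of the two slabs
\begin{equation}\label{slabs}
\Big\{x\in\RR^m:|x_j-\operatorname{Re}\xi_l|\le\sqrt{\lambda y_j(n)}\Big\},
\qquad l=1,2.
\end{equation}
Let $\sL(B)$ consist of the slabs \eqref{slabs} for all $(n,j)$ with
$\Gamma(B,n,j)\ne\emptyset$. By \eqref{trap}, only pairs with $y_j(n)<\lambda$
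occur. For fixed $j$, the widths are thus terms less than $\lambda$ of a
geometric progression with ratio $e^{-r_j}$. By \eqref{epsilon},
\[
\sum_{L\in\sL(B)}w(L)^s\le\sum_{j:\,r_j>0}\frac{2\lambda^s}{1-e^{-r_js}}
\le\theta\rho^s.
\]
So \eqref{budget} holds, and Alice plays as in Lemma \ref{potential}.

\smallskip
\noindent\textbf{Alice wins.}
By \S\ref{SS:game} we may assume that $\rho_i\to0$. Let $x$ be the point of
$\bigcap_iB_i$, and suppose that some $\gamma\in\Gamma\setminus\{I\}$ is
$\varepsilon$-small at $(x,y(n))$ for an integer $n\ge0$. Since
$\varepsilon\le\eta$ and $y_j(n)\le1$, the first three inequalities of
\eqref{small} hold with $\eta$ in place of $\varepsilon$ and $1$ in place of
$y_j$. By the choice of $\eta$ the fourth must then fail for some $j$, that is,
$H(\gamma)>\eta$.

Choose $j$ with $|c_j|=H(\gamma)$. Then $r_j>0$, since otherwise $y_j(n)=1$ and
\eqref{small} would give $|c_j|\le\varepsilon\le\eta$. Let $i$ be the first index
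with $H(\gamma)\rho_i\le\kappa$. As $H(\gamma)\rho_0>\eta\rho_0\ge\kappa$, we
have $i\ge1$, and so
\[
|c_j|\rho_i\ge\beta H(\gamma)\rho_{i-1}>\beta\kappa.
\]
Thus $\gamma\in\Gamma(B_i,n,j)$, and $x$ lies in a slab of $\sL(B_i)$. This
contradicts Lemma \ref{potential}. Hence $x\in\Bad(\Gamma,\rr)$.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

\begin{proof}[Proof of Theorem \ref{main thm}]
Write $g_t=(\exp tX_j)_j$ with $X_j\in\mathfrak{sl}_2(\RR)$. Since $F$ is
$\Ad$-semisimple, no $X_j$ is a nonzero nilpotent matrix. So either $X_j$ is
conjugate under $\SL_2(\RR)$ to $\diag(r_j,-r_j)$ with $r_j>0$, or $\exp(\RR X_j)$
is compact, in which case we put $r_j=0$. It follows that
\[
g_t=k_t\,hg_\rr(t)h^{-1}
\]
for some $h\in G$ and some bounded family $\{k_t\}\subset G$. With
$F^\pm=\{g_{\pm t}:t\ge0\}$, this gives $E(F^+)=hE(F_\rr^+)$, which is HAW by
Proposition \ref{main prop} and Lemma \ref{haw}(1). The same argument applied to
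the flow $t\mapsto g_{-t}$ shows that $E(F^-)$ is HAW. By Lemma \ref{haw}(2), so
is $E(F)=E(F^+)\cap E(F^-)$.
\end{proof}

\end{document}
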